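\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{lcor}[lthm]{Corollary}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\TT}{\mathbb T}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}
\newcommand{\bT}{\mathbf T}\newcommand{\bA}{\mathbf A}\newcommand{\bH}{\mathbf H}
\newcommand{\sH}{\mathsf H}\newcommand{\one}{\mathbf 1}
\newcommand{\fn}{\mathfrak n}\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}\newcommand{\fu}{\mathfrak u}
\newcommand{\fP}{\mathfrak P}
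\newcommand{\ac}{\mathrm{ac}}\newcommand{\cyc}{\mathrm{cyc}}\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tor}{\mathrm{tor}}\newcommand{\str}{\mathrm{str}}\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{char}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Col}{Col}\DeclareMathOperator{\Nm}{N}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Anticyclotomic main conjectures at potentially ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23; Secondary 11F67, 11G05}
\keywords{Main conjectures, Heegner points, additive reduction, bipartite Euler systems}

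\begin{document}
\begin{abstract}
Let $p\ge5$, and let $\widetilde f$ be the self-dual twist of a $p$-ordinary eigenform of weight two and nebentype $\epsilon^2$. We prove the definite and the indefinite anticyclotomic main conjectures for $\widetilde f$, as equalities of ideals, whether $p$ is split, inert or ramified in the imaginary quadratic field. We assume a generalized Heegner hypothesis, residual irreducibility, and the local conditions under which Fouquet--Wan prove Kato's main conjecture. Without these local conditions, and with no assumption on the size of the residual image or on its ramification, we prove one divisibility and the vanishing of the $\mu$-invariants, and we reduce equality to Kato's conjecture. The results apply to elliptic curves with additive potentially ordinary reduction at $p$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p\ge5$ and an imaginary quadratic field $K$, with discriminant $-D_K$ and quadratic character $\eta$. This article concerns the two anticyclotomic main conjectures over $K$, definite and indefinite, for a weight two form that becomes ordinary at $p$ after a twist.

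At ordinary primes, upper bounds for the Selmer group are due to Bertolini--Darmon \cite{BD05}, Howard \cite{How} and Chida--Hsieh \cite{CH}. Equalities have been obtained under various hypotheses in \cite{SU,BCK,Sw,BLV,BCS,LPV}, none of which allows additive reduction at $p$. At additive potentially ordinary primes, the $p$-adic $L$-function was constructed by Kohen--Pacetti \cite{KP}, and the residually reducible case was studied by Keller--Yin \cite{KY}. The closest earlier work is that of Lei--Neamti \cite{LN}. They prove one divisibility in each setting, under four residual hypotheses (CR~1)--(CR~4) and a condition on the image, and they leave equality open.

We work in the setting of \cite{LN}. Let $\epsilon$ be a Dirichlet character modulo $p$, which we allow to be trivial, and let $p\nmid N$. Let $f\in S_2(\Gamma_0(N)\cap\Gamma_1(p),\epsilon^2)$ be $p$-ordinary. It is a newform of level $Np$ if $\epsilon^2\ne1$, and the ordinary stabilization of a newform of level $N$ otherwise. Let $\widetilde f$ be the newform with trivial character attached to $f\otimes\epsilon^{-1}$, and write $a_q=a_q(\widetilde f)$. Let $T$ be its Galois lattice, $A=T\otimes\Q_p/\Z_p$, and $\bar\rho$ the residual representation. Let $\alpha$ be the character of $G_{\Q_p}$ on the ordinary quotient of $T$. The following hypotheses are in force throughout.
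\begin{itemize}
\item[(\textbf{Heeg})] $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and $N^-$ is a square-free product of inert primes.
\item[(\textbf{irr})] $\bar\rho|_{G_K}$ is absolutely irreducible.
\end{itemize}
The hypotheses of \cite{LN} imply (irr), by \cite[Lemma 4.2]{LN}. For the equalities we add the following.
\begin{itemize}
\item[(\textbf{ram})] (i) $\bar\alpha^2\ne1,\bar\chi_\cyc^2$. (ii) There are primes $q_1,q_2\,\|\,N$, possibly equal, at which $\bar\rho$ is ramified and such that $a_{q_1}=\eta(q_2)a_{q_2}=-1$.
\end{itemize}
Part (i) is implied by (CR~1) of \cite{LN}. Let $K_\ac/K$ be the anticyclotomic $\Z_p$-extension and $\Lambda$ its Iwasawa algebra. Put
\[
\cS=\Sel_{N^-}(K_\ac,T),\qquad \cX=\Sel_{N^-}(K_\ac,A)^\vee .
\]
These groups, the $p$-adic $L$-function $\mathscr L_f$ and the Heegner class $\kappa_\infty$ are those of \cite{LN}; we recall them in \S\S\ref{s:sel}--\ref{s:cm}.

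\begin{lthm}\label{A}
Suppose that $N^-$ has an odd number of prime factors.
\begin{itemize}
\item[i)] We have $\cS=0$. The module $\cX$ is torsion with $\mu$-invariant zero, and $\Char_\Lambda(\cX)$ divides $(\mathscr L_f)$.
\item[ii)] If \textup{(ram)} holds, then $\Char_\Lambda(\cX)=(\mathscr L_f)$.
\end{itemize}
\end{lthm}

\begin{lthm}\label{B}
Suppose that $N^-$ has an even number of prime factors.
\begin{itemize}
\item[i)] The module $\cS$ is free of rank one and $\cX$ has rank one. The modules $\cX_\tor$ and $\cS/\Lambda\kappa_\infty$ are torsion with $\mu$-invariant zero, and $\Char_\Lambda(\cX_\tor)$ divides $\Char_\Lambda(\cS/\Lambda\kappa_\infty)^2$.
\item[ii)] If \textup{(ram)} holds, then $\Char_\Lambda(\cX_\tor)=\Char_\Lambda(\cS/\Lambda\kappa_\infty)^2$.
\end{itemize}
\end{lthm}

Parts (i) contain \cite[Theorems A and B]{LN}. They allow anomalous primes, Tamagawa numbers divisible by $p$, small residual image and complex multiplication.

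\begin{lcor}\label{C}
Let $E/\Q$ have conductor $Np^2$ and potentially good ordinary reduction at $p$. Assume \textup{(Heeg)}, that $E[p]$ is irreducible, and that $(p,D_K)\ne(7,7)$. Then part \textup{(i)} of Theorem \ref{A} or \ref{B} holds for $\Sel(K_\ac,E[p^\infty])$. The main conjecture holds with equality if, in addition:
\begin{itemize}
\item[a)] $E$ has non-split multiplicative reduction at a prime $q$ that splits in $K$, with $p\nmid\ord_q(\Delta_E)$;
\item[b)] $p\ge11$, and $E$ is not a quadratic twist of a curve with good reduction at $p$ and $a_p=\pm1$.
\end{itemize}
\end{lcor}

One would like equality under (Heeg) and (irr) alone, and we do not reach this. Hypothesis (ram) is used only to quote the theorem of Fouquet--Wan \cite{FW}, a preprint, on Kato's main conjecture. We prove that it can be replaced by one divisibility in that conjecture, stated as (Kato) in \S\ref{s:kato}. Xu \cite{Xu} has recently removed the auxiliary prime from the cyclotomic main conjecture for ordinary forms of level prime to $p$ with large image. His main theorem is stated for a twist other than the central one needed here, and we do not use it.

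We now describe the proof. The quotient of the two sides of the main conjecture is constant along paths in a bipartite Euler system, as in \cite{How}. Following Zhang \cite{Zh}, we evaluate it using a central value of a level-raised form. From Sweeting \cite{Sw} we take three ideas: patching along an ultrafilter, admitting auxiliary primes $\ell\equiv-1\pmod p$, and lifting deep congruences to characteristic zero. The comparison of periods follows Ribet--Takahashi \cite{RT}.

Multiplicity one and Ihara's lemma are responsible for most hypotheses in \cite{LN}. We avoid them by transporting a single functional along a path and allowing it to become imprimitive. This costs an unknown constant, which is a unit because the analytic $\mu$-invariant vanishes. In the indefinite case, we deduce that vanishing from the congruence subgroup property for a Chebotarev set of primes. Additive reduction enters through the local computations of \S\ref{s:val}, which are uniform in $\epsilon$ and in the splitting of $p$.

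\section{Preliminaries}
We identify $\C$ with $\overline\Q_p$ and write $x\sim y$ if $x$ and $y$ differ by a $p$-adic unit. Let $L/\Q_p$ be a finite extension containing the coefficients of $f$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Put $\cO_k=\cO/\varpi^k$, $T_k=T/\varpi^k$ and $V=T\otimes L$. Frobenius elements are arithmetic, $\det V=\chi_\cyc$, and $\tau$ is a complex conjugation. We write $\Gamma=\Gal(K_\ac/K)$, with generator $\gamma$, and $\Lambda=\cO[[\Gamma]]$, with augmentation $\one$ and involution $*$.

The group $G_{\Q_p}$ acts on a line $F_p^+T$ by $\chi_\cyc\alpha^{-1}$, and on the quotient $F_p^-T$ by $\alpha$. As a character of $\Q_p^\times$, we have $\alpha(p)=a_p(f)$ and $\alpha|_{\Z_p^\times}=\epsilon$. Since $|a_p(f)|=\sqrt p$, the character $\alpha$ has infinite order. On inertia the ratio of the two characters reduces to an odd power of $\bar\chi_\cyc$. We may therefore fix $\sigma_0\in I_p$ with distinct eigenvalues on $T_1$.

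\begin{lemma}\label{pre}
\begin{itemize}
\item[i)] Some element of $G_K$ is trivial in $\Gamma$ and acts on $T$ by a scalar $\not\equiv1\pmod\varpi$.
\item[ii)] Some $z\in G_K$ acts on $T$ by a scalar whose square is not $1$.
\item[iii)] For $v\nmid p$, the groups $H^i(K_v,T)$ and $H^i(K_v,A)$ are finite. For $w\mid p$, the character $\alpha$ is non-trivial on $G_{K_{\ac,w}}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose that $G=\bar\rho(G_K)$ contains no non-trivial scalar. Then $G\cap\mathrm{SL}_2$ has odd order, so it is reducible. It is normal in $G$ and non-trivial, so by (irr) it fixes exactly two lines, which $G$ permutes transitively. An element $\sigma$ exchanging them has $\sigma^2=-\det\sigma$, whence $\det\sigma=-1$. Such elements generate $G$, so $[K(\mu_p):K]=2$. This is impossible for $p\ge5$ and $K$ imaginary. So some element of $G_K$ reduces to a non-trivial scalar, and we take its prime-to-$p$ part.

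Part (ii) is Bogomolov's theorem on homotheties \cite{Bo}. The first assertion of (iii) follows from purity, local duality and the Euler characteristic formula. For the second, inertia at $w$ is open in $\Gamma$ and $\alpha$ has finite order on inertia. If $\alpha|_{G_{K_v}}$ factored through $\Gamma$, it would have finite order.
\end{proof}

\section{Quaternion algebras and level-raising}\label{s:quat}
Let $D$ and $M$ be coprime and prime to $p$, with $D$ square-free. Let $B_D$ be the quaternion algebra of discriminant $D$; we call $D$ definite or indefinite accordingly. Let $X(D,M)$ be the Shimura set or complete Shimura curve of Eichler level $M$ away from $p$, and of level
\[
\mathscr U=\left\{\sm abcd\in\mathrm{GL}_2(\Z_p):c\equiv0,\ a\equiv d\bmod p\right\}
\]
at $p$. The centre acts trivially on it, and all stabilizers have order prime to $p$. The matrices $\diag(q,1)$, $\diag(p,1)$ and $\diag(a,1)$ define operators $T_q$, $U_p$ and $\langle a\rangle$. For $\ell\mid D$, a uniformizer of $B_{D,\ell}$ defines an involution $U_\ell$. The curves have two geometric components, permuted transitively by the $\langle a\rangle$.

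These operators act covariantly on $\cO[X(D,M)]$ in the definite case, and on the Tate module of the Jacobian, tensored with $\cO$, in the indefinite case. Let $H(D,M)$ be the localization of this module at
\[
\fm=(\varpi,\ T_q-a_q\ (q\nmid DMNp),\ U_p-\alpha(p),\ \langle a\rangle-\epsilon(a)).
\]
The ideal $\fm$ is not Eisenstein, so divisors have degree zero on each component after localization. The element $w=\sm01{-p}0$ normalizes $\mathscr U$. Twisting the natural pairing by $w$ gives a perfect pairing $(\,,)$ on $H(D,M)$ for which the Hecke operators are self-adjoint.

\begin{defn}
A prime $\ell\nmid Np$ is $k$-Kolyvagin if it is inert in $K$ and $\ell+1\equiv a_\ell\equiv0\pmod{\varpi^k}$. Each such prime is given a sign $\varepsilon_\ell=\pm1$. We let $F^+_\ell T_k$ be the $(-\varepsilon_\ell)$-eigenspace of $\Frob_\ell$, and $F^-_\ell T_k$ the quotient.
\end{defn}

Let $\fn$ be a square-free product of $k$-Kolyvagin primes. We call it definite or indefinite when $N^-\fn$ is. Put $X_\fn=X(N^-\fn,N^+)$. Let $H_\fn$ be the summand of $H(N^-\fn,N^+)$ on which $U_\ell=\varepsilon_\ell$ for all $\ell\mid\fn$, and let $\TT_\fn$ be the Hecke algebra acting on it. Let $I_k$ be the ideal defined like $\fm$, with $\varpi^k$ in place of $\varpi$.

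\begin{lemma}\label{hecke}
Suppose that $H_\fn\ne0$. The $\cO$-algebra $\TT_\fn$ is reduced, finite and flat. It is generated by the $T_q$ with $q$ outside any given finite set, and it carries a lift $\rho_\fn$ of $\bar\rho$ with determinant $\chi_\cyc$ and $\Tr\rho_\fn(\Frob_q)=T_q$. At $p$ and at each $\ell\mid\fn$, the representation $\rho_\fn$ has a stable direct summand $F^+$ of rank one. The quotient character is $\alpha$ on inertia at $p$, and is unramified with value $\varepsilon_\ell$ at $\ell$. If $\fn$ is indefinite, then $H_\fn\cong M_\fn\otimes_{\TT_\fn}\rho_\fn$ for a $\TT_\fn$-module $M_\fn$.
\end{lemma}
\begin{proof}
Each automorphic representation that contributes has a single ordinary line at $p$, so $\TT_\fn$ is reduced. By \cite{Car}, $\rho_\fn$ is defined over the subalgebra generated by almost all $T_q$, and by Chebotarev this subalgebra contains every trace. Define $F^+$ as an eigenspace of $\sigma_0$, respectively of $\Frob_\ell$, whose eigenvalues are residually distinct. By local-global compatibility it is stable, with the stated quotient, at each point of $\TT_\fn[1/p]$, and hence over $\TT_\fn$. The quotient character at $p$ has $U_p$ and the $\langle a\rangle$ among its values, so these lie in the subalgebra. Finally, the group algebra acts on $H_\fn$ through $M_2(\TT_\fn)$, and the last assertion is Morita equivalence.
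\end{proof}

\begin{defn}
An eigenmap of level $\fn$ modulo $\varpi^k$ is an $\cO$-linear map $H_\fn/I_k\to\cO_k$ if $\fn$ is definite, and a $G_\Q$-equivariant $\cO$-linear map $H_\fn/I_k\to T_k$ if $\fn$ is indefinite. It need not be surjective.
\end{defn}
The Jacquet--Langlands transfer of $\widetilde f$ gives a surjection $\phi_f$ from $H_1$ onto $\cO$ or $T$, unique up to a unit.

\section{Local cohomology and Selmer groups}\label{s:sel}
\subsection{Patched cohomology}
We recall the formalism of \cite[\S2]{Sw}. Fix a non-principal ultrafilter on the positive integers. The phrase ``almost all $n$'' and limits over $n$ refer to it. An \emph{ultraprime} $\ell$ is a sequence of primes $\ell(n)$ with a common sign such that, for every $k$, almost all $\ell(n)$ are $k$-Kolyvagin. Let $\fn$ be a formal product of finitely many distinct ultraprimes.

For a finite $p$-primary module $M$ unramified outside $Np$, the groups $H^1(G_{K,Np\fn(n)},M)$ have bounded order. We write $\sH^1_\fn(K,M)$ for their ultraproduct, a finite group. We extend the definition to compact and discrete modules by limits, and to $V$-like coefficients by inverting $p$. Local groups and groups over $\Q$ are defined in the same way. Ultraproducts are exact, as are inverse limits of finite groups. So long exact sequences, local duality and Poitou--Tate duality carry over. For $\fn=1$ we recover the usual groups.

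The group $\mathbf G_K=\prod_nG_K$ acts on $M$ through the limit map $\mathbf G_K\to G_K$. For compact $M$, taking limits of cocycles embeds $\sH^1_\fn(K,M)$ in the cohomology of the abstract group $\mathbf G_K$.

\subsection{Selmer groups}
Put $\bT=T\otimes\Lambda$ and $\bA=T\otimes\Lambda^\vee$, so that $H^1(K,\bT)$ and $H^1(K,\bA)$ are the compact and discrete cohomology groups over $K_\ac$. For a rational prime $q$, let $H^1(K_q,-)$ be the sum over the places above $q$. As in \cite{How}, we twist the local Tate pairings by $\tau$. We obtain a perfect $\Lambda$-balanced duality between $H^1(K_q,\bT)$ and $H^1(K_q,\bA)$, and a $\Lambda$-bilinear $\Lambda$-valued pairing on $H^1(K_q,\bT)$.

Define $\cS_\fn\subset\sH^1_\fn(K,\bT)$ and $\Sel_\fn(\bA)\subset\sH^1_\fn(K,\bA)$ by the following local conditions, which are exact annihilators of each other.
\begin{itemize}
\item At $q\mid N$: no condition for $\bT$, and the zero condition for $\bA$.
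\item At $q=p$ and at $q\mid\fn$: the image of the cohomology of $F^+_q$.
\end{itemize}
Put $\cX_\fn=\Sel_\fn(\bA)^\vee$.

We have $\cS_1=\cS$ and $\cX_1=\cX$. Indeed, above $N^+$ the tower $K_\ac$ is the unramified $\Z_p$-extension. There all universal norms are unramified, and unramified classes with values in $A$ vanish. A place $v\mid N^-$ splits completely and $H^1(K_v,V)=0$. So the ordinary condition of \cite{LN} is everything for $T$, as $H^1(K_v,F_v^-T)$ is torsion-free, and is zero for $A$ by duality.

Let $\ell\nmid\fn$ be an ultraprime. It splits completely in $K_\ac$, and $G_{K_\ell}$ acts trivially on each $T_k$. Thus $\sH^1(K_\ell,\bT)$ is free of rank four. The conditions defining $\cS_\fn$ and $\cS_{\fn\ell}$ at $\ell$ are maximal isotropic summands. Call their intersection \emph{strict} and their sum \emph{relaxed}. These two are annihilators of each other, and define modules $\cS_\str,\cS_\rel,\cX_\str,\cX_\rel$. The quotient of the relaxed condition by the strict one is
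\[
P=P_\fn\oplus P_{\fn\ell},\qquad P_\fn=\sH^1_\fin(K_\ell,F^-_\ell\bT)\cong\Lambda,\quad P_{\fn\ell}=\sH^1_{\rm sing}(K_\ell,F^+_\ell\bT)\cong\Lambda .
\]
The two summands are isotropic and in perfect duality. For $\star\in\{\fn,\fn\ell\}$, the localization map $\Sel_\star(\bA)\to P_\star\otimes\Lambda^\vee\cong\Lambda^\vee$ defines an element $\xi^\ell_\star\in\cX_\star$. Poitou--Tate duality gives an exact sequence
\begin{equation}\label{PT}
0\to\cS_\star\to\cS_\rel\to P/P_\star\cong\Lambda\xrightarrow{1\mapsto\xi^\ell_\star}\cX_\star\to\cX_\str\to0 .
\end{equation}
The same holds with several ultraprimes relaxed at once.

\begin{lemma}\label{hom}
For each of these Selmer structures, $\cX_\star$ is finitely generated and $\cS_\star=\Hom_\Lambda(\cX_\star,\Lambda)$. In particular $\cS_\star$ is free. For a finitely generated $\Lambda$-module $R$, the group $\Hom_\Lambda(\cX_\fn,R)$ embeds in $\sH^1_\fn(K,\bT\otimes R)$.
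\end{lemma}
\begin{proof}
Let $\mathcal Y=\sH^1(K,\bA)^\vee$, with ramification allowed at the relevant ultraprimes. No subquotient of $\bA$ has $G_K$-invariants. For finite $R$, apply $\Hom_\Lambda(-,\bA)$ to a presentation of $R^\vee$ and take cohomology. This gives $\sH^1(K,\bT\otimes R)=\Hom_\Lambda(\mathcal Y,R)$. The case $R=\F$ shows that $\mathcal Y$ is finitely generated, and the identity extends to finitely generated $R$ by limits.

By duality, a map $\mathcal Y\to\Lambda$ factors through $\cX_\star$ exactly when its class is everywhere orthogonal, for the $\Lambda$-valued pairing, to the annihilator of the condition on $\bA$. At ultraprimes this is the condition defining $\cS_\star$. At $q\mid N$ it is vacuous, since $H^1(K_q,\bT)$ is torsion. At $p$ the ordinary submodule is isotropic and has half the total rank. It is also saturated, because $H^1(K_p,F_p^-\bT)$ is torsion-free by Lemma \ref{pre}(iii). So it is its own orthogonal complement. Finally, reflexive $\Lambda$-modules are free.
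\end{proof}
Under this identification, the coordinate of $s\in\cS_\star$ in $P_\star$ is $s(\xi^\ell_\star)$.

\begin{lemma}\label{cheb}
Let $\fP$ be any prime ideal of $\Lambda$, let $R=\Lambda/\fP$, and let $c:\cX_\fn\to R$ be non-zero. Then $c(\xi^\ell_\fn)\ne0$ for some ultraprime $\ell\nmid\fn$.
\end{lemma}
\begin{proof}
View $c$ as a cocycle. Let $\bH\subset\mathbf G_K$ be the subgroup acting trivially on $T$ and on $\bT\otimes R$. By Lemma \ref{pre}(i) and Sah's lemma, $c|_\bH$ is a non-zero equivariant homomorphism. By (irr), its image spans $T\otimes\mathrm{Frac}(R)$.

Suppose that $c((\tau h)^2)=c(\tau h\tau)+c(h)$ vanishes for all $h\in\bH$. Replacing $h$ by $\sigma h\sigma^{-1}$ shows that $\sigma$ and $\tau\sigma\tau$ act in the same way on $\bT\otimes R$, for every $\sigma\in G_K$. Then the non-scalar matrix $\bar\rho(\tau)$ commutes with $\bar\rho(G_K)$, contradicting (irr). Hence there is a sign $\varepsilon$ for which the homomorphism
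\begin{equation}\label{c}
h\longmapsto\mathrm{pr}_\varepsilon\, c((\tau h)^2)
\end{equation}
is non-zero, where $\mathrm{pr}_\varepsilon$ is the projection to the $\varepsilon$-eigenspace of $\tau$ on $T$.

Let $h=(h_n)\in\bH$. Choose a new prime $\ell(n)$ whose Frobenius is $\tau h_n$ on a finite Galois extension of $\Q$. We take this extension to contain $K(T_n)$, the $n$-th layer of $K_\ac$, and the fields cut out by the $n$-th terms of cocycles representing $c$ modulo the first $n$ powers of the maximal ideal. With the sign $\varepsilon$, this is an ultraprime, and $c(\xi^\ell_\fn)$ is the value of \eqref{c} at $h$, up to a unit.
\end{proof}
Finitely many cocycles can be accommodated at once in the last step. We then say that $\ell$ has Frobenius $\tau h$.

\subsection{The trivial character}
Let $\Sel^0_\fn(K,A)\subset\sH^1_\fn(K,A)$ consist of the classes that vanish at $N$ and come from $F^+$ at $p\fn$.

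\begin{proposition}\label{euler}
If $\cX_\fn/(\gamma-1)$ is finite, then so is $\Sel^0_\fn(K,A)$, and
\[
\ord_\varpi\one(\Char\cX_\fn)=\len\Sel^0_\fn(K,A)+\sum_{v\mid N^+}\len H^1_\fin(K_v,A)+\sum_{v\mid p}\len H^0(K_v,F_p^-A).
\]
\end{proposition}
\begin{proof}
The module $\cX_\fn$ is torsion, so $\cS_\fn=0$. By Lemma \ref{cheb} with $R=\F$, there are ultraprimes $\ell_1,\dots,\ell_t$ such that the $\xi_\fn^{\ell_i}$ generate $\cX_\fn$. Then \eqref{PT} reads $0\to\cS_\rel\to\Lambda^t\to\cX_\fn\to0$, with $\cS_\rel$ free. So $\cX_\fn$ has a square presentation, and the left side is the length of $\Sel_\fn(\bA)^\Gamma$.

This is the Selmer group of $A$ for the local conditions pulled back from $\bA$. They agree with those of $\Sel^0_\fn$ at $N^-\fn$, and equal $H^1_\fin(K_v,A)$ at $v\mid N^+$. At $v\mid p$, the map $H^1(K_v,A)\to H^1(K_v,F_p^-A)$ is onto, since $H^2(K_v,F_p^+A)$ is dual to $H^0(K_v,F_p^-T)=0$. So the quotient of the two conditions is $H^1(\Gamma_v,H^0(K_{\ac,w},F_p^-A))$. By Lemma \ref{pre}(iii), it has the same length as $H^0(K_v,F_p^-A)$.

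The compact Selmer group dual to $\Sel^0_\fn(K,A)$ is torsion-free, and its tensor product with $L/\cO$ embeds in the finite group $\Sel^0_\fn(K,A)$. So it vanishes. By Poitou--Tate duality, $\Sel_\fn(\bA)^\Gamma$ surjects onto the sum of the local quotients.
\end{proof}

\section{CM points and explicit reciprocity laws}\label{s:cm}
In this section $\fn$ is a product of actual $k$-Kolyvagin primes.

\subsection{Theta elements and Heegner classes}
Write $\cO_K=\Z[\vartheta]$. Embed $K$ in $B_{N^-\fn}$ optimally away from $p$, and by
\[
a+b\vartheta\longmapsto\sm{a+b\Tr\vartheta}{b}{-b\Nm\vartheta}{a}
\]
at $p$. We use the same local embeddings for all $\fn$. Let $x_m$ be the CM point of $X_\fn$ defined by $\varsigma_m=\diag(p^m,1)$ at $p$, for $m\ge1$. It is defined over the ring class field $K[p^m]$, and the trace of $x_{m+1}$ to $K[p^m]$ is $U_px_m$ \cite[\S5.1]{LN}.

Let $\phi$ be an eigenmap. If $\fn$ is definite, let $\theta(\phi)\in\Lambda/\varpi^k$ be the limit of the images of
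\[
\sum_{\sigma\in\Gal(K[p^m]/K)}\phi(U_p^{-m}x_m^\sigma)\,\sigma^{-1}.
\]
If $\fn$ is indefinite, trace $x_m$ to $K[p^m]\cap K_\ac$ and apply the Kummer map and $U_p^{-m}$. The limit is a class in $H^1(K,H_\fn\otimes\Lambda)$, and $\kappa(\phi)\in H^1(K,\bT/\varpi^k)$ is its image under $\phi$. Up to units,
\[
\mathscr L_f=\theta(\phi_f)\theta(\phi_f)^*,\qquad\kappa_\infty=\kappa(\phi_f);
\]
see \cite[Proposition 5.11 and \S6]{LN}.

\begin{lemma}\label{local}
The class $\kappa(\phi)$ is unramified outside $Np\fn$ and comes from $F^+$ at $p\fn$.
\end{lemma}
\begin{proof}
The Jacobian has good reduction outside $Np\fn$. At $\ell\mid\fn$ it has split toric reduction over $K_\ell$, so Kummer classes come from the Tate module of the torus, which is $F^+_\ell H_\fn$.

At $p$, the formal group has finite index in the group of local points. So the image of a Kummer class in the cohomology of $F_p^-H_\fn$ is torsion. Each character occurring in $F_p^-H_\fn$ either has infinite order or has square $1$. The proof of Lemma \ref{pre}(iii) then shows that $F^-_pH_\fn\otimes L$ acquires no new invariants in the tower. So these torsion groups have bounded exponent. But $H^1(K_p,F_p^-H_\fn\otimes\Lambda)$ has no $\varpi$-torsion, because $F_p^-H_\fn\otimes\Lambda/\varpi$ has no local invariants. Finally, $\phi$ respects the filtrations, as they are defined by eigenspaces.
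\end{proof}

\subsection{Explicit reciprocity laws}
The geometry below is that of \cite[\S\S5, 8, 9]{BD05}. It takes place at $\ell$ and is unaffected by the level at $p$. We check that no multiplicity one statement is needed.

\begin{proposition}\label{erl}
Let $\phi$ be an eigenmap of level $\fn$ modulo $\varpi^k$, and let $\ell\nmid\fn$ be $k$-Kolyvagin, of either sign. There is an eigenmap $\phi'$ of level $\fn\ell$ modulo $\varpi^k$ with the following property, up to units.
\begin{itemize}
\item[i)] If $\fn$ is definite, the image of $\kappa(\phi')$ in $H^1_{\rm sing}(K_\ell,F_\ell^+\bT/\varpi^k)\cong\Lambda/\varpi^k$ is $\theta(\phi)$.
\item[ii)] If $\fn$ is indefinite, the image of $\kappa(\phi)$ in $H^1_\fin(K_\ell,F_\ell^-\bT/\varpi^k)\cong\Lambda/\varpi^k$ is $\theta(\phi')$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{hecke}, omitting $T_\ell$ does not change $I_k$.

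(i) By \v Cerednik--Drinfeld, $X_{\fn\ell}$ is a Mumford curve over $K_\ell$. The vertices of its dual graph form two copies of $X_\fn$, exchanged by $U_\ell$. The component group of the Jacobian is the cokernel of the Laplacian $\sm{\ell+1}{-T_\ell}{-T_\ell}{\ell+1}$ on vertex divisors of degree zero. Let $\Phi$ be its part at $\fm$ with $U_\ell=\varepsilon_\ell$. Then $\Phi=H_\fn/(T_\ell-\varepsilon_\ell(\ell+1))$, and so $\Phi/I_k=H_\fn/I_k$.

On the other hand, $\Phi$ is the cokernel of the monodromy map $H_{\fn\ell}\to F^+_\ell H_{\fn\ell}(-1)$. This map vanishes modulo $I_k$, since $H_{\fn\ell}/I_k\cong(M_{\fn\ell}/I_k)\otimes T_k$ is unramified at $\ell$. Hence
\[
(M_{\fn\ell}/I_k)\otimes F_\ell^+T_k(-1)\cong\Phi/I_k\cong H_\fn/I_k .
\]
A basis of $F_\ell^+T_k(-1)$ turns $\phi$ into a functional on $M_{\fn\ell}/I_k$, and we let $\phi'$ be its tensor product with $T_k$. The singular part of a Kummer class is the image of the point in $\Phi$. The CM points of $X_{\fn\ell}$ reduce to the corresponding CM points in one copy of $X_\fn$. This proves (i).

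(ii) The supersingular points of $X_\fn$ modulo $\ell$ are rational over $\F_{\ell^2}$. They are Hecke-equivariantly identified with $X_{\fn\ell}$, with Frobenius acting as $U_\ell$. Let $\phi'$ be the Kummer map on supersingular divisors, followed by $\phi$ and by the projection to $H^1(\F_{\ell^2},F_\ell^-T_k)\cong\cO_k$. Frobenius acts on the target by $\varepsilon_\ell$, so $\phi'$ is an eigenmap. The CM points of $X_\fn$ reduce to those of $X_{\fn\ell}$, which proves (ii).
\end{proof}

\subsection{Non-vanishing modulo $\varpi$}
\begin{proposition}\label{vatsal}
If $\phi$ is a non-zero eigenmap modulo $\varpi$ of definite level, then $\theta(\phi)\ne0$.
\end{proposition}
This is proved in \cite[\S7.2.2]{LN}, following Vatsal \cite{Va} and Cornut--Vatsal \cite{CV}. The proof there is written for one particular eigenform. It uses only that $\phi$ is a non-zero eigenfunction of level $\mathscr U$ at $p$, that $\bar\rho$ is irreducible and, when $D_K=p$, that $a_q\not\equiv0\pmod\varpi$ for some good inert prime $q$. The last condition follows from (irr).

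For Heegner classes, the usual argument needs Ihara's lemma at an auxiliary prime. One such prime is enough, and we find it using a theorem of Prasad--Rapinchuk.

\begin{theorem}[{\cite[Theorem B]{PR}}]\label{csp}
Let $G=\mathrm{SL}_1(B)$ for a quaternion algebra $B/\Q$. Let $S$ consist of $\infty$ and of primes at which $B$ splits. Suppose that $S$ contains all but finitely many of the primes with a given Frobenius class in some finite Galois extension of $\Q$. Then every subgroup of finite index in an $S$-arithmetic subgroup of $G(\Q)$ contains an $S$-congruence subgroup.
\end{theorem}
The Margulis--Platonov property assumed in \cite{PR} is known for these groups \cite[Chapter 9]{PlR}.

\begin{proposition}\label{kappa}
If $N^-$ is indefinite, then $\kappa_\infty\not\equiv0\pmod\varpi$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{erl}(ii) to $\phi_f$ modulo $\varpi$. By Proposition \ref{vatsal}, it suffices to find a $1$-Kolyvagin prime $\ell$ and a sign with $\phi'\ne0$. Suppose that there is none. Let $\mathcal V\subset H^1(X_{1,\overline\Q},\F)$ be the plane dual to $\phi_f$ modulo $\varpi$.

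Let $\ell$ be $1$-Kolyvagin, let $\mathrm{Fr}$ be the Frobenius morphism of $X_1$ modulo $\ell$, and let $c\in\mathcal V$ satisfy $\mathrm{Fr}^*c=\varepsilon c$. The special fibre of $X(N^-,N^+\ell)$ is the union of two copies of $X_1$. On them the degeneracy maps $(\pi_1,\pi_2)$ are $(1,\mathrm{Fr})$ and $(\mathrm{Fr},1)$. So $\pi_1^*c-\varepsilon\pi_2^*c$ vanishes on both copies and comes from the dual graph. Its gluing datum at a supersingular point is the action of $\mathrm{Fr}^2$ on the fibre of the torsor $c$. By geometric class field theory, this function on the edges is $\pm\phi'$, up to a coboundary. Hence $\pi_1^*c=\varepsilon\pi_2^*c$. In other words, $g_\ell=\diag(\ell,1)$ preserves $\mathcal V$ inside the cohomology of the tower of Shimura curves.

Let $S$ be the set of $1$-Kolyvagin primes together with $\infty$. Let $U$ be the level of $X_1$, let $G=\mathrm{SL}_1(B_{N^-})$, and fix $0\ne c\in\mathcal V$. For any product $g$ of distinct $g_\ell$, the class $c$ descends to level $g^{-1}Ug$. On the identity component it thus gives a homomorphism $G(\Q)\cap g^{-1}Ug\to\F$. These homomorphisms agree on intersections, because the kernels of the transition maps in the tower are Eisenstein.

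For a finite set $S_0\subset S$ of primes, the $S_0$-arithmetic group attached to $U$ acts on a product of Bruhat--Tits trees. By strong approximation, a cube is a strict fundamental domain, and its vertex stabilizers are the groups just considered. The product is simply connected, so the group is the amalgam of the stabilizers. Therefore $c$ extends to the $S_0$-arithmetic group, compatibly as $S_0$ grows, and so to the $S$-arithmetic group.

By Theorem \ref{csp}, $c$ vanishes on a congruence subgroup. The diamond operators give the same conclusion on the other component. So $c$ dies in the tower and is Eisenstein, a contradiction.
\end{proof}

\section{Bipartite Euler systems and lifting}
\subsection{The defect}
We return to products $\fn$ of ultraprimes. A \emph{system} of level $\fn$ is a sequence $\phi=(\phi_n)$ of eigenmaps of level $\fn(n)$ modulo $\varpi^{k(n)}$, with $\lim_nk(n)=\infty$. In the limit it gives $\theta(\phi)\in\Lambda$ if $\fn$ is definite. By Lemma \ref{local}, it gives $\kappa(\phi)\in\cS_\fn$ if $\fn$ is indefinite. We call $\phi$ \emph{non-degenerate} if this element is non-zero. By Propositions \ref{vatsal} and \ref{kappa}, $\phi_f$ is a non-degenerate system of level $1$.

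Given an ultraprime $\ell\nmid\fn$, Proposition \ref{erl} produces a system $\phi'$ of level $\fn\ell$, after decreasing $k(n)$. Write $\{\fn,\fn\ell\}=\{\fa,\fb\}$ with $\fa$ indefinite and $\fb$ definite. Let $\kappa\in\cS_\fa$ and $\theta\in\Lambda$ be the elements attached to the two systems. Up to a unit,
\begin{equation}\label{rec}
\kappa(\xi^\ell_\fa)=\theta .
\end{equation}

\begin{lemma}\label{edge}
If $\phi$ is non-degenerate, then $\cX_\fn$ has rank zero or one according as $\fn$ is definite or indefinite. Suppose that $\theta\ne0$ in \eqref{rec}. Let $s$ generate $\cS_\fa$ and put $e=s(\xi^\ell_\fa)$. Then $e$ generates the annihilator of $\xi^\ell_\fb$, and
\[
\Char\cX_\fb=e^2\Char\cX_{\fa,\tor},\qquad(\theta)=e\Char(\cS_\fa/\Lambda\kappa).
\]
\end{lemma}
\begin{proof}
Let $\fn$ be definite with $\theta(\phi)\ne0$, and suppose that $0\ne t\in\cS_\fn$. By Lemma \ref{cheb} with $\fP=0$, choose $\ell$ with $t(\xi^\ell_\fn)\ne0$. By \eqref{rec}, $t$ and $\kappa(\phi')$ pair non-trivially at $\ell$. They pair trivially elsewhere, which contradicts global reciprocity. So $\cS_\fn=0$ and $\cX_\fn$ is torsion.

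Now suppose that $\theta\ne0$ in \eqref{rec}. We have just shown that $\cS_\fb=0$. Every element of $\cS_\rel$ is orthogonal to $\kappa$ at $\ell$, so $\cS_\rel=\cS_\fa$. This module embeds in $P_\fa$, so it is free of rank one. If $\fn$ is indefinite and $\kappa(\phi)\ne0$, then Lemma \ref{cheb} provides an $\ell$ with $\theta\ne0$. This completes the rank statement.

By \eqref{PT} for $\fb$, the annihilator of $\xi^\ell_\fb$ is $(e)$, and $\Char\cX_\fb=e\Char\cX_\str$. The map $s:\cX_\fa\to\Lambda$ has kernel $\cX_{\fa,\tor}$ and finite cokernel. Since $\cX_\str=\cX_\fa/\Lambda\xi^\ell_\fa$, we get $\Char\cX_\str=e\Char\cX_{\fa,\tor}$. The last identity is \eqref{rec}.
\end{proof}

For non-degenerate $\phi$, let $\ind(\phi)$ be $(\theta(\phi))$ or $\Char(\cS_\fn/\Lambda\kappa(\phi))$, according to the parity. The \emph{defect} of $\phi$ is the fractional ideal
\[
\fd(\phi)=\ind(\phi)^2\cdot(\Char\cX_{\fn,\tor})^{-1}.
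\]
By Lemma \ref{edge}, $\fd(\phi')=\fd(\phi)$ whenever $\theta\ne0$ in \eqref{rec}.

Fix a prime $\fP$ of height one, and put $m(\fn)=\ord_\fP\Char\cX_{\fn,\tor}$. Call $\ell$ \emph{allowed} if either $\fn$ is definite, or $\fn$ is indefinite and $s(\xi^\ell_\fn)\notin\fP$. A generator $s$ of $\Hom(\cX_\fn,\Lambda)$ is non-zero modulo $\fP$, so allowed ultraprimes exist by Lemma \ref{cheb}. An allowed step preserves non-degeneracy and the defect, and does not increase $m$.

\begin{theorem}\label{div}
If $\phi$ is non-degenerate, then finitely many allowed steps lead to a level with $m=0$. Consequently $\fd(\phi)\subset\Lambda$.
\end{theorem}
\begin{proof}
After at most one step, $\fn$ is definite. If $m(\fn)>0$, there is a non-zero map $c:\cX_\fn\to\Lambda/\fP$. Choose $\ell$ with $c(\xi^\ell_\fn)\ne0$. Then $e\in\fP$, so $m(\fn\ell)\le m(\fn)-2$. Repeating, we reach $m=0$, where the defect is integral at $\fP$. This holds for every $\fP$, including $(\varpi)$.
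\end{proof}

\subsection{The adjoint Selmer group}
From now on, $\fP=(\gamma-1)$. Let $W=\ad^0V$. For $q=p$ or an ultraprime $q$, let $\fu_q=\Hom(F_q^-V,F^+_qV)\subset W$. Let $\fb_p\subset W$ be the stabilizer of $F_p^+V$. Define $\Sel_\fn(W)\subset\sH^1_\fn(\Q,W)$ by the following conditions:
\begin{itemize}
\item no condition at $q\mid N$;
\item the image of $\sH^1(\Q_\ell,\fu_\ell)$ at $\ell\mid\fn$;
\item at $p$, the image of the classes in $H^1(\Q_p,\fb_p)$ that are unramified modulo $\fu_p$.
\end{itemize}
Put $a(\fn)=\dim\Sel_\fn(W)$.

\begin{lemma}\label{adj}
We always have $a(\fn\ell)\le a(\fn)+1$. If $a(\fn)>0$, there is an allowed $\ell$ with $a(\fn\ell)=a(\fn)-1$. If moreover $\fn$ is definite, there is also an allowed $\ell$ with $a(\fn\ell)=a(\fn)$.
\end{lemma}
\begin{proof}
At an ultraprime, the unramified condition and $\sH^1(\Q_\ell,\fu_\ell)$ are distinct lines. This gives the first claim.

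At $q\mid N$ we have $H^0(\Q_q,W(1))=0$, because the local component of $\widetilde f$ is generic. So the condition at $q$ has dimension $h^0(\Q_q,W)$. Since $\alpha^2\ne1$, we have $h^1(\Q_p,\fu_p)=1$, and the condition at $p$ has dimension at most $h^0(\Q_p,W)+1$. Also $h^0(\mathbb R,W)=1$. By the Greenberg--Wiles formula, the dual Selmer group has dimension at least $a(\fn)$. Choose non-zero classes $x\in\Sel_\fn(W)$ and $y$ in the dual Selmer group.

If $y$ pairs non-trivially with $\sH^1(\Q_\ell,\fu_\ell)$, then global reciprocity gives
\begin{equation}\label{ker}
\Sel_{\fn\ell}(W)=\ker\bigl(\Sel_\fn(W)\to\sH^1_\fin(\Q_\ell,W)\bigr).
\end{equation}
Let $\bH$ be as in Lemma \ref{cheb}, with $R=\cO$, and let $\ell$ have Frobenius $\tau h$ and sign $\varepsilon$. Cocycles vanish at $\tau$ in the $\tau$-coinvariants. So the localization of $x$ is the projection of $x(h)$ to the line $W^\tau$. The condition on $y$ is that $y(h)$ is not orthogonal to the nilpotent line $\fu$ determined by $\tau$ and $\varepsilon$. We claim that each of these two homomorphisms on $\bH$ is non-zero.

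Suppose first that $\widetilde f$ has no complex multiplication, so that $W$ is irreducible. It suffices to show that $x|_\bH$ and $y|_\bH$ are non-zero. For $y$ this follows from Lemma \ref{pre}(ii) and Sah's lemma. If $x|_\bH=0$, then $x$ descends to the compact $p$-adic Lie group $\mathbf G_\Q/\bH$. It is continuous there, since subgroups of finite index are open. The Lie algebra of this group is reductive and acts semisimply on $W$ without invariants. So $x=0$, by the theorems of Lazard and Whitehead.

Suppose next that $\widetilde f$ has complex multiplication by $F$. Then $W=\mathfrak z\oplus W'$, where $\mathfrak z$ is a semisimple line on which $\tau=-1$, and $W'\supset W^\tau$ is irreducible. Neither summand is orthogonal to $\fu$, which settles $y$. The preceding argument applies to the $W'$-component of $x$, provided that it is non-zero. If it were zero, then $x$ would be trivial at $\fn$, as $\mathfrak z\cap\fu_\ell=0$. It would be unramified at $p$, as $\fb_p=\mathfrak z\oplus\fu_p$. Then $x$ would come from the class group of $F$, and so vanish. The claim follows.

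If $\fn$ is indefinite, choose $\varepsilon$ so that \eqref{c} is non-zero for $c=s\bmod\fP$. Finitely many non-zero homomorphisms from $\bH$ to torsion-free abelian groups are simultaneously non-zero at some $h$. The corresponding $\ell$ is allowed, and $a(\fn\ell)=a(\fn)-1$ by \eqref{ker}.

For the last assertion, replace $h$ by $zhz^{-1}h^{-1}$, with $z$ as in Lemma \ref{pre}(ii). Every class in $\Sel_\fn(W)$ vanishes on this element, while $y(h)$ is multiplied by a non-zero scalar. Apply \eqref{ker} again.
\end{proof}

\subsection{Lifting to characteristic zero}
By a \emph{lift} we mean a newform $g$ of weight two and trivial character that occurs in $H_\fn$, for an actual definite $\fn\ne1$. We require that $g$ have coefficients in $\cO$, prime-to-$p$ level $N\fn$, and ordinary character $\alpha_g$ with $\alpha_g^2\ne1$. It gives a surjective eigenfunction $\phi_g:H_\fn\to\cO$, unique up to a unit. We put $\theta_g=\theta(\phi_g)\in\Lambda$.

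\begin{proposition}\label{lift}
There are a definite product $\fn\ne1$ of ultraprimes, lifts $g_n$ of level $\fn(n)$ for almost all $n$, and a non-zero $u\in\cO$, with the following properties.
\begin{itemize}
\item[i)] The module $\cX_\fn/(\gamma-1)$ is finite.
\item[ii)] For every $k$, we have $T_{g_n}/\varpi^k\cong T_k$ for almost all $n$.
\item[iii)] The sequence $\phi^\sharp=(\phi_{g_n})$ is a non-degenerate system, and $\fd(\phi_f)=u^2\fd(\phi^\sharp)$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: the level.} Starting from $\phi_f$, take allowed steps until $\fn\ne1$ and $m(\fn)=0$. Continue until $a(\fn)=0$, using Lemma \ref{adj}. If the level is now indefinite, one more allowed step gives a definite level with $a\le1$. If $a=1$ there, take a step preserving $a$ and then a step lowering it. We end with a non-degenerate system $\phi$ of definite level $\fn$, with $m(\fn)=a(\fn)=0$ and $\fd(\phi)=\fd(\phi_f)$. In particular (i) holds.

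\emph{Step 2: the cotangent space.} As $\theta(\phi)\ne0$, the image of $\phi_n$ has bounded index. After decreasing $k(n)$ by a constant, the eigenvalues of $\widetilde f$ therefore define $\lambda_n:\TT_{\fn(n)}\to\cO_{k(n)}$.

A derivation $\TT_{\fn(n)}\to\cO_j$ at $\lambda_n$ deforms $T_j$ to first order. By Lemma \ref{hecke}, the resulting class in $H^1(\Q,\ad^0T_j)$ satisfies the finite-level versions of the conditions above, and it determines the derivation. Taking $j=1$, we can write
\[
\TT_{\fn(n)}=\cO[[x_1,\dots,x_d]]/J_n,\qquad\lambda_n(x_i)=0,
\]
with $d$ independent of $n$. Surjective derivations with $j\to\infty$ would give a non-zero element of the torsion-free module $\sH^1_\fn(\Q,\ad^0T)$ lying in $\Sel_\fn(W)=0$. So the module of differentials at $\lambda_n$ has length at most a constant $C$, for almost all $n$. Hence there are $F_1,\dots,F_d\in J_n$ whose Jacobian determinant at $0$ has valuation at most $C$.

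\emph{Step 3: the newform.} We have $F_i(0)\equiv0\pmod{\varpi^{k(n)}}$. When $k(n)>2C$, Newton's lemma gives a common zero $b\in\cO^d$ with $b\equiv0\pmod{\varpi^{k(n)-C}}$. Write $F=\mathsf M\cdot(x-b)$ for a matrix $\mathsf M$ of power series, and let $\delta\in\TT_{\fn(n)}$ be the image of $\det\mathsf M$. Then $\delta(x_i-b_i)=0$. Also $\lambda_n(\delta)$ has valuation at most $C$, so $\delta\ne0$. Since $\TT_{\fn(n)}$ is torsion-free, it acts on $\cO\delta$ through a character $x_i\mapsto b_i$. This is the eigensystem of a newform $g_n$, and (ii) follows from \cite{Car}. In particular $\alpha_{g_n}^2\ne1$ for almost all $n$.

At $q\mid N^+$, the forms $g_n$ and $\widetilde f$ have the same Swan conductor, and (ii) gives $\dim V_{g_n}^{I_q}\le\dim V^{I_q}$. The conductor of $g_n$ at $q$ divides $N^+$, so
\begin{equation}\label{cond}
\dim V_{g_n}^{I_q}=\dim V^{I_q}.
\end{equation}
Thus the conductors agree at $q$, and $g_n$ is a lift.

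\emph{Step 4: the functional.} Choose $y_0\in H_{\fn(n)}$ with $\phi_{g_n}(y_0)=1$. By multiplicity one in characteristic zero, $\delta y=\phi_{g_n}(y)\,\delta y_0$ for all $y$. Applying $\phi_n$ gives $\phi_n\equiv\phi_n(y_0)\phi_{g_n}\pmod{\varpi^{k(n)-C}}$. So $\theta(\phi)=u\,\theta(\phi^\sharp)$ with $u=\lim_n\phi_n(y_0)$, which proves (iii).
\end{proof}

\section{Central values of level-raised forms}\label{s:val}
Let $g$ be a lift of level $\fn$, and put $\Delta=N^-\fn$. We write $\alpha$ for $\alpha_g$ in this section. For $q\mid\Delta$, let $t_q$ be the largest $t$ such that $T_g/\varpi^t$ is unramified at $q$. Then $t_q=\len H^1_\fin(K_q,A_g)$.

\subsection{Comparison of pairings}
For $D\mid\Delta$, let $H^D=H(D,N^+\Delta/D)$, and let $H^D[g]$ be its $g$-eigenspace. If $D$ is definite, this has a generator $y$, and we put $c(D)=\ord_\varpi(y,y)$. If $D$ is indefinite, it is isomorphic to $T_g$, and we put $c(D)=\ord_\varpi(e_1,e_2)$ for a basis $e_1,e_2$.

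\begin{lemma}\label{RT}
We have $c(\Delta)=c(1)-\sum_{q\mid\Delta}t_q$.
\end{lemma}
\begin{proof}
Let $D$ be indefinite and $q\mid\Delta$. Let $Y$ be the localized character group at $q$ of the Jacobian, with its monodromy pairing twisted by $w$, and let $y$ generate $Y[g]$. Choose the basis so that monodromy sends $e_2$ to $\varpi^{t_q}e_1$. Write $jy$ for the image of $e_2$ under $H^D\to Y$. Grothendieck's description of the monodromy gives
\[
t_q+c(D)=2\ord_\varpi j+\ord_\varpi(y,y).
\]
We use the descriptions of $Y$ in \cite{Ri,RT}.

If $q\nmid D$, then $Y=H^{Dq}$, with its perfect pairing. So monodromy identifies $Y$ with a saturated submodule of $H^D$. This gives $j\sim\varpi^{t_q}$, and $c(Dq)=c(D)-t_q$.

If $q\mid D$, then $Y$ is a saturated submodule of $H^{D/q}$, with the induced pairing. Suppose also that $q\mid\fn$, so that $q\not\equiv1\pmod p$. On each eigenspace of $U_q$, an eigenspace of $\Frob_q$ then gives a Hecke-equivariant section of $H^D\to Y$. Hence $j$ is a unit, and $c(D)=c(D/q)-t_q$.

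Put $c'(D)=c(D)+\sum_{q\mid D}t_q$, and fix $\ell\mid\fn$. The two cases show that $c'(D\ell)=c'(D)$ for every $D$ prime to $\ell$. Let $q\nmid D\ell$. One of $D$ and $D\ell$ is indefinite, so the first case gives $c'(Dq)=c'(D)$ or $c'(Dq\ell)=c'(D\ell)$. These are equivalent, so $c'$ is constant.
\end{proof}

\subsection{The Waldspurger formula}
Let $\Pi$ be the automorphic representation of $g$, and $\psi$ the standard additive character. Put $\nu=\alpha|\cdot|_p$. Let $\Psi\in\Pi$ be the vector whose Kirillov function $W_q$ is the normalized new vector for $q\ne p$, with
\[
W_p(y)=\nu(y)1_{\Z_p}(y),\qquad W_\infty(y)=ye^{-2\pi y}1_{y>0}.
\]
It defines a differential $\omega$ on $X=X(1,N^+\Delta)$. On each component, $\omega$ is a root of unity times $2\pi i\,g^{\rm ord}(z)dz$, where $g^{\rm ord}$ is the ordinary eigenform of level $N\fn p$ attached to $g\otimes\epsilon$.

Let $\gamma^\pm$ generate the eigenspaces of complex conjugation on $H^1(X(\C),\cO)[g]$, and write $\omega=\Omega^+\gamma^++\Omega^-\gamma^-$. Let $G(\alpha)=\int_{p^{-m}\Z_p}\alpha(y)\psi(y)\,dy$, for $m$ large. Up to sign, this is the inverse of Tate's factor $\gamma(1,\alpha,\psi)$. Writing $L^{(p)}$ for an $L$-function without its Euler factor at $p$, put
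\[
\mathcal L^+=\frac{G(\alpha)L^{(p)}(g,1)}{\Omega^+},\qquad\mathcal L^-=\frac{G(\alpha\eta_p)L^{(p)}(g\otimes\eta,1)}{\Omega^-}.
\]

\begin{proposition}\label{wald}
We have $\one(\theta_g)^2\sim\varpi^{c(\Delta)-c(1)}\mathcal L^+\mathcal L^-$.
\end{proposition}
\begin{proof}
\emph{Step 1: the global identity.} Give $\Z_q^\times$ volume $1$, give $\cO_{K,q}^\times/\Z_q^\times$ volume $|D_K|_q^{1/2}$, and give $\C^\times/\mathbb R^\times$ volume $2$. Let $\mathcal P$ be the toric period. Use bilinear Petersson pairings for the Tamagawa measures, and local pairings $(W,W')=\int W(y)W'(-y)d^\times y$. With completed $L$-functions, Waldspurger's formula and the Rankin--Selberg formula read as follows (\cite{Wa}; see also \cite[\S2]{CST}):
\begin{align*}
\mathcal P(\varphi)^2&=\frac{\zeta(2)L(\frac12,\Pi_K)}{2L(1,\Pi,\ad)}\prod_v\frac{L(1,\eta_v)L(1,\Pi_v,\ad)}{\zeta_v(2)L(\frac12,\Pi_{K,v})}\int_{K_v^\times/\Q_v^\times}(t\varphi_v,\varphi_v)\,dt,\\
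(\Psi_1,\Psi_2)&=\frac{2L(1,\Pi,\ad)}{\zeta(2)}\prod_v\frac{\zeta_v(2)}{\zeta_v(1)L(1,\Pi_v,\ad)}(W_{1,v},W_{2,v}).
\end{align*}
In the first formula, $\varphi$ is a form on $B_\Delta^\times$, and the local pairings have the global one as their product.

Let $\Psi'$ be obtained from $\Psi$ by replacing $W_\infty(y)$ with $W_\infty(-y)$, and write $W'_v$ for its components. The two formulas give
\begin{equation}\label{glob}
\mathcal P(\varsigma_m\phi_g)^2\,\frac{(\Psi,w\Psi')}{(\phi_g,w\phi_g)}=L(\tfrac12,\Pi_K)\prod_vc_v,\qquad c_v=\frac{L(1,\eta_v)\,Z_v}{\zeta_v(1)L(\frac12,\Pi_{K,v})}.
\end{equation}
Here $Z_v=(W_v,W'_v)\,\mathrm{vol}(K_v^\times/\Q_v^\times)$ for $v\mid\Delta\infty$. For other $v$, we have $Z_v=\int(tW_v,W_v)dt$, with $\varsigma_mW_p$ in place of $W_p$.

\emph{Step 2: places other than $p$.} At split $q$ we have $Z_q=L(\frac12,\Pi_q)^2$, so $c_q=1$. At non-split $q\nmid\Delta$ we have $(W_q,W_q)=\zeta_q(1)L(1,\Pi_q,\ad)/\zeta_q(2)$. The ratio $Z_q/(W_q,W_q)$ is $1$ if $q$ is inert, and $|D_K|_q^{1/2}(1+a_q(g)/(q+1))$ if $q$ is ramified. In both cases $c_q=|D_K|_q^{1/2}$.

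At $q\mid\Delta$ we have $(W_q,W_q)=\zeta_q(2)=L(\frac12,\Pi_{K,q})$, so $c_q=(q-1)/(q+1)$. Finally, $c_\infty L(\frac12,\Pi_{K,\infty})=1/(8\pi^3)$.

\emph{Step 3: the place $p$.} Let $\Phi(x)=(xW_p,W_p)$, which is bi-invariant under $\mathscr U$. Let $w_y=\sm01{-y}0$, for $0\ne y\in p\Z_p$. We have
\[
w_y\diag(a,1)=w_{ay},\qquad w_y\sm pi01=\sm10{-iy}1w_{py}.
\]
Since $W_p$ is an eigenvector of $\langle a\rangle$ and $U_p$, it follows that $\Phi(w_y)$ is a constant multiple of $\nu(y)$.

Let $t=a+b\vartheta\in K_p^\times$, with $a,b\in\Z_p$ not both divisible by $p$, and put $b'=b/p^m$. We claim that
\begin{equation}\label{mc}
\Phi(\varsigma_m^{-1}t\varsigma_m)=\nu(\Nm t)\,\Phi\sm1{b'}01 .
\end{equation}
The matrix $\varsigma_m^{-1}t\varsigma_m$ has integral diagonal entries and upper right entry $b'$. If $b'\notin\Z_p$, lower unipotent elements of $\mathscr U$ on both sides reduce it to $b'w_y$, with $y=\Nm t/b'^2$. The same reduction applies to $\sm1{b'}01$, with $y=1/b'^2$, and \eqref{mc} follows. If $b'\in\Z_p$, both matrices lie in $\mathscr U$ and $\nu(\Nm t)=\epsilon(a)^2$. Then \eqref{mc} holds because $\Phi(1)=0$ unless $\epsilon^2=1$.

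Now $\Phi\sm1{b'}01=\alpha(-1)\int_{\Z_p}\nu(y)^2\psi(b'y)d^\times y$. Integrate \eqref{mc} over $t$, and put $x=yt$ and $\mathfrak e=\vartheta-\bar\vartheta$. We obtain
\[
Z_p=\alpha(-1)\zeta_p(1)L(1,\eta_p)\int_{\cO_{K,p}}\alpha(\Nm x)\,\psi\bigl(\Tr(x/p^m\mathfrak e)\bigr)\,dx,
\]
where $dx$ is self-dual for $\psi\circ\Tr$. Substitute $x\mapsto p^m\mathfrak ex$. For large $m$, the integral becomes $\alpha(p^{2m}D_K)p^{-2m}|D_K|_p$ times $\pm\gamma(1,\alpha\circ\Nm,\psi\circ\Tr)^{-1}$. By inductivity of local factors, the last term is $G(\alpha)G(\alpha\eta_p)$ up to a fourth root of unity. Therefore
\[
c_p\,L(\tfrac12,\Pi_{K,p})\sim L(1,\eta_p)^2\,p^{-2m}|D_K|_p\,G(\alpha)G(\alpha\eta_p).
\]

\emph{Step 4: the left side of \eqref{glob}.} The units of the order of conductor $p^m$ have index $p^m/L(1,\eta_p)$ in $\cO_{K,p}^\times$. Hence
\[
\mathcal P(\varsigma_m\phi_g)^2\sim D_K^{-1}p^{-2m}L(1,\eta_p)^2\,\one(\theta_g)^2.
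\]
The mass of $X_\fn$ is $\frac\iota{12}\prod_{q\mid\Delta}(q-1)$, and the hyperbolic area of $X$ is $\frac{\pi\iota}3\prod_{q\mid\Delta}(q+1)$. Here $\iota$ is the common index of the level at $pN^+$. The form $\Psi'$ corresponds to $\omega'=\Omega^+\gamma^+-\Omega^-\gamma^-$, up to sign, and $\int_X\omega\wedge w^*\omega'\sim\Omega^+\Omega^-\varpi^{c(1)}$. Thus
\[
\frac{(\Psi,w\Psi')}{(\phi_g,w\phi_g)}\sim\pi^{-3}\,\Omega^+\Omega^-\,\varpi^{c(1)-c(\Delta)}\prod_{q\mid\Delta}\frac{q-1}{q+1}.
\]
Substituting these expressions in \eqref{glob} proves the proposition.
\end{proof}

\subsection{The cyclotomic input}\label{s:kato}
Let $h$ be a newform of weight two and trivial character, with irreducible residual representation. Let $\mathbb H^i(h)$ be the Iwasawa cohomology of $T_h$ over $\Z[1/p]$ in the cyclotomic $\Z_p$-extension. Let $\mathbf z(h)\in\mathbb H^1(h)\otimes L$ be Kato's zeta element for this lattice \cite[Theorem 12.5]{Ka}. Kato's main conjecture \cite[Conjecture 12.10]{Ka}, on the component containing the central point, states that
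\[
\Char(\mathbb H^1(h)/\mathbf z(h))=\Char\mathbb H^2(h),
\]
where the left side is read as a fractional ideal. We need only the following.
\begin{itemize}
\item[(\textbf{Kato})] For every lift $g$ and for $h\in\{g,g\otimes\eta\}$, the left side divides the right side.
\end{itemize}

\begin{theorem}[{Fouquet--Wan \cite[Theorem 1.1]{FW}}]
Suppose that $\bar\rho_h$ is absolutely irreducible, and that the semisimplification of $\bar\rho_h|_{G_{\Q_p}}$ is not of the form $\chi\oplus\chi$ or $\chi\oplus\chi\bar\chi_\cyc$. Suppose that $\bar\rho_h$ is ramified at a prime $q\ne p$ that exactly divides the level and has $a_q(h)=-1$. Then Kato's main conjecture holds for $h$, whatever the power of $p$ in the level.
\end{theorem}
If $\bar\rho$ is ramified at $q\,\|\,N$, then $a_q(g)=a_q$, as both are determined by the inertia coinvariants of $\bar\rho$. The ratio of the two residual characters at $p$ is $\bar\chi_\cyc\bar\alpha^{-2}$, for $g$ and for $g\otimes\eta$. Hence \emph{\textup{(ram)} implies \textup{(Kato)}}.

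Realize $T_g$ as $H^1(X_{\overline\Q},\cO(1))[g]$. Let $[\omega]\in F_p^-T_g\otimes\C_p$ be the image of $\omega$ under the Hodge--Tate comparison. The next lemma is the easy half of a theorem of Ohta \cite{Oh}.

\begin{lemma}\label{HT}
We have $[\omega]\in F_p^-T_g\otimes\cO_{\C_p}$.
\end{lemma}
\begin{proof}
Each component of $X$ has a semistable model over $\Z_p[\mu_p]$. Its special fibre consists of two Igusa curves, containing the cusps $\infty$ and $w\infty$. The expansion of $\omega$ at $\infty$ is integral, and so is its expansion at $w\infty$. Indeed, if $\epsilon^2\ne1$, the pseudo-eigenvalue of $g^{\rm ord}$ at $p$ is a Gauss sum divided by the unit $\alpha(p)$ \cite{AL}. If $\epsilon^2=1$ and $g^{\rm ord}$ stabilizes $g^\circ$, its transform is $pg^\circ(pz)-\alpha(p)^{-1}g^\circ(z)$.

So $\omega$ is a section of the dualizing sheaf, that is, an invariant differential on the semi-abelian model $\mathcal J$ of the Jacobian. The module $F_p^+H(1,N^+\Delta)$ lies in the $\cO$-span of the homomorphisms $x:\mu_{p^\infty}\to\mathcal J$ over $\cO_{\C_p}$. The pairing of $[\omega]$ with such an $x$ is the ratio of $x^*\omega$ to $dt/t$, which is integral. Finally, $F_p^-T_g$ is saturated in the dual of $F_p^+H(1,N^+\Delta)$, because $\sigma_0$ splits the filtration Hecke-equivariantly.
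\end{proof}

For $F=\Q$ or $K$, let $\Sel^0(F,A_h)$ consist of the classes that are locally trivial away from $p$ and come from $F^+_p$ at $p$. Put
\[
e(F,h)=\len\Sel^0(F,A_h)+\sum_{v\nmid p}\len H^1_\fin(F_v,A_h)+\sum_{v\mid p}\len H^0(F_v,F_p^-A_h).
\]
Shapiro's lemma gives $e(K,g)=e(\Q,g)+e(\Q,g\otimes\eta)$.

\begin{proposition}\label{bound}
Assume \textup{(Kato)}. If $\Sel^0(K,A_g)$ is finite, then
\[
2\ord_\varpi\one(\theta_g)\le\len\Sel^0(K,A_g)+\sum_{v\mid N^+}\len H^1_\fin(K_v,A_g)+\sum_{v\mid p}\len H^0(K_v,F_p^-A_g).
\]
\end{proposition}
\begin{proof}
The right side is $e(K,g)-\sum_{q\mid\Delta}t_q$. By Lemma \ref{RT} and Proposition \ref{wald}, it suffices to show that
\[
\ord_\varpi\mathcal L^+\le e(\Q,g),\qquad\ord_\varpi\mathcal L^-\le e(\Q,g\otimes\eta).
\]

The module $F_p^-T_g$ is an unramified character of infinite order, twisted by a power of the Teichm\"uller character. Its Coleman map $\Col:H^1_{\rm Iw}(\Q_p,F_p^-T_g)\to\Lambda_\cyc$ is injective with finite cokernel. It satisfies
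\[
\one(\Col x)\cdot y=G(\alpha)\exp^*(x_0),
\]
where $x_0$ is the bottom layer of $x$ and $y$ is a generator of $F_p^-T_g\otimes\cO_{\C_p}$. See \cite[\S\S16.4, 17.11]{Ka} and \cite[\S8.2]{KLZ}.

By \cite[Theorem 12.5]{Ka}, $\exp^*(\mathbf z(g)_0)$ is $L^{(p)}(g,1)\,\omega/\Omega^+$ up to a unit. This expression is unchanged when $\omega$ is rescaled, so $\omega$ need not be rational. With Lemma \ref{HT}, we get
\[
\ord_\varpi\mathcal L^+\le\ord_\varpi\one(\Col\mathbf z(g)).
\]

Let $\cX_\cyc$ be the dual of $\Sel^0(\Q_\cyc,A_g)$. We have $\Col\mathbf z(g)\ne0$ by Rohrlich's theorem, and $\mathbb H^1(g)$ is torsion-free of rank one. The local groups $H^2_{\rm Iw}$ of $T_g$ and $F_p^+T_g$ are finite, since $\alpha(p)$ is not a root of unity. As in \cite[\S17.13]{Ka}, Poitou--Tate duality gives a sequence
\[
0\to\mathbb H^1(g)\xrightarrow{\Col}\Lambda_\cyc\to\cX_\cyc\to\mathbb H^2(g)\to0
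\]
that is exact up to finite groups. So (Kato) says that $\Col\mathbf z(g)$ divides $\Char\cX_\cyc$. Therefore
\[
\ord_\varpi\one(\Col\mathbf z(g))\le\ord_\varpi\one(\Char\cX_\cyc)\le\len\Sel^0(\Q_\cyc,A_g)^{\Gal(\Q_\cyc/\Q)}\le e(\Q,g).
\]
The last inequality is the local computation in Proposition \ref{euler}, every prime now being finitely decomposed.

The motive of $g\otimes\eta$ is that of $g$ tensored with $\eta$. We repeat the argument with the lattice $T_g\otimes\eta$ and the same differential $\omega$. This replaces $\alpha$ by $\alpha\eta_p$ and, as $\eta$ is odd, $\Omega^+$ by $\Omega^-$.
\end{proof}

\section{Main conjectures}
\subsection{The divisibilities}
\begin{proof}[Proof of Theorems \ref{A}(i) and \ref{B}(i)]
By Propositions \ref{vatsal} and \ref{kappa}, $\phi_f$ is non-degenerate and $\varpi\nmid\ind(\phi_f)$. Lemmas \ref{hom} and \ref{edge} give the statements on ranks and freeness. By Theorem \ref{div}, $\Char\cX_\tor$ divides $\ind(\phi_f)^2$, so the $\mu$-invariants vanish.

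In the definite case, complex conjugation shows that $\Char\cX$ is stable under $*$. It therefore divides both $\theta(\phi_f)^2$ and $(\theta(\phi_f)^*)^2$. By unique factorization it divides $\mathscr L_f$.
\end{proof}

\subsection{The equalities}
\begin{theorem}\label{main}
Assume \textup{(Heeg)}, \textup{(irr)} and \textup{(Kato)}. Then $\fd(\phi_f)=\Lambda$.
\end{theorem}
\begin{proof}
Take $\fn$, $g_n$, $u$ and $\phi^\sharp$ from Proposition \ref{lift}. We claim that, for $g=g_n$ and almost all $n$, the right sides of Propositions \ref{euler} and \ref{bound} agree term by term.

The groups $H^0(K_v,A)$ for $v\mid N$, and $H^0(K_v,F_p^-A)$ for $v\mid p$, are finite. They can therefore be read off from a fixed $T_k$, and they coincide with their analogues for $g$. For $v\mid N^+$, the group $H^1_\fin(K_v,A)$ is the group of Frobenius coinvariants of $A^{I_v}$ modulo its divisible part. By \eqref{cond}, the coranks of $A^{I_v}$ and $A_g^{I_v}$ agree. So for $b$ large and fixed, this quotient is $A^{I_v}[\varpi^b]/\varpi^bA^{I_v}[\varpi^{2b}]$ for both forms. The local terms thus agree.

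Fix $k$ such that $\varpi^{k-1}$ kills $\Sel^0_\fn(K,A)$. The $\varpi^k$-torsion of either Selmer group is a subgroup of $H^1(G_{K,Np\fn(n)},T_k)$ cut out by local conditions. At $v\mid Np$, these conditions are determined by the connecting maps from the groups $H^0$ above, so they agree for almost all $n$.

At $\ell\mid\fn(n)$, the condition for $g$ is the kernel of $H^1(K_\ell,T_k)\to H^1(K_\ell,A_g)$. It is its own annihilator, because $H^1(K_\ell,V_g)=0$. It contains $H^1(K_\ell,F^+_\ell T_k)$, because $H^1(K_\ell,F_\ell^+A_g)$ is divisible and $H^1(K_\ell,A_g)$ is finite. This subgroup is also its own annihilator, so the two conditions are equal. Hence $\Sel^0(K,A_g)[\varpi^k]\cong\Sel^0_\fn(K,A)$. This group is killed by $\varpi^{k-1}$, so it is all of $\Sel^0(K,A_g)$. The claim follows.

Since $\theta(\phi^\sharp)=\lim_n\theta_{g_n}$, the two propositions give
\[
2\ord_\varpi\one(\theta(\phi^\sharp))\le\ord_\varpi\one(\Char\cX_\fn)<\infty .
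\]
By Theorem \ref{div}, $\fd(\phi^\sharp)$ is generated by an element of $\Lambda$. The inequality shows that its constant term is a unit, so $\fd(\phi^\sharp)=\Lambda$ and $\fd(\phi_f)=(u^2)$. Finally, $\fd(\phi_f)$ divides $\ind(\phi_f)^2$, which is prime to $\varpi$. Hence $u$ is a unit.
\end{proof}

As (ram) implies (Kato), this proves Theorem \ref{B}(ii). In the definite case it gives $\Char\cX=(\theta(\phi_f))^2$. The ideal $(\theta(\phi_f))$ is then stable under $*$, and Theorem \ref{A}(ii) follows.

\subsection{Elliptic curves}
\begin{proof}[Proof of Corollary \ref{C}]
The newform of $E$ is of the form $\widetilde f$, with $\epsilon$ of order $2$, $3$, $4$ or $6$ \cite[\S1 and Remark 4.1]{LN}. By Coates--Greenberg \cite{CG}, the classical Selmer group over $K_\ac$ is $\Sel_1(\bA)$.

The representation $E[p]$ is odd, hence absolutely irreducible. Suppose that (irr) fails. Then $E[p]$ is induced from $K$. Since $(D_K,N)=1$, this forces $D_K=p$, and the ratio $\bar\chi_\cyc\bar\alpha^{-2}$ is quadratic on inertia. So $\bar\chi_\cyc^2$ has the order of $\epsilon^4$, which is $1$ or $3$. This gives $p=7$, the excluded case.

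Condition (a) gives (ram)(ii) with $q_1=q_2=q$, by Tate's uniformization. For $p\ge11$, the character $\bar\chi^2_\cyc$ has order at least $5$ on inertia, while $\bar\alpha^2$ has order at most $3$ there. The equality $\bar\alpha^2=1$ requires that $\epsilon$ be quadratic and that $a_p\equiv\pm1\pmod p$ for the twist with good reduction. By Hasse's bound, (b) excludes this. So (ram) holds.
\end{proof}

\begin{thebibliography}{BCK}
\bibitem[AL]{AL} A.~O.~L. Atkin and W.~Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. 48 (1978).
\bibitem[BD]{BD05} M.~Bertolini and H.~Darmon, \emph{Iwasawa's main conjecture for elliptic curves over anticyclotomic $\Z_p$-extensions}, Ann. of Math. 162 (2005).
\bibitem[BLV]{BLV} M.~Bertolini, M.~Longo and R.~Venerucci, \emph{The anticyclotomic main conjectures for elliptic curves}, arXiv:2306.17784.
\bibitem[Bo]{Bo} F.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris 290 (1980).
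\bibitem[BCK]{BCK} A.~Burungale, F.~Castella and C.-H. Kim, \emph{A proof of Perrin-Riou's Heegner point main conjecture}, Algebra Number Theory 15 (2021).
\bibitem[BCS]{BCS} A.~Burungale, F.~Castella and C.~Skinner, \emph{Base change and Iwasawa main conjectures for $\mathrm{GL}_2$}, Int. Math. Res. Not. (2025).
\bibitem[CST]{CST} L.~Cai, J.~Shu and Y.~Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory 8 (2014).
\bibitem[Car]{Car} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).
\bibitem[CH]{CH} M.~Chida and M.-L. Hsieh, \emph{On the anticyclotomic Iwasawa main conjecture for modular forms}, Compos. Math. 151 (2015).
\bibitem[CG]{CG} J.~Coates and R.~Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. 124 (1996).
\bibitem[CV]{CV} C.~Cornut and V.~Vatsal, \emph{CM points and quaternion algebras}, Doc. Math. 10 (2005).
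\bibitem[FW]{FW} O.~Fouquet and X.~Wan, \emph{The Iwasawa Main Conjecture for universal families of modular motives}, arXiv:2107.13726.
\bibitem[How]{How} B.~Howard, \emph{Bipartite Euler systems}, J. Reine Angew. Math. 597 (2006).
\bibitem[Ka]{Ka} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).
\bibitem[KY]{KY} T.~Keller and M.~Yin, \emph{$p$-converse theorems for elliptic curves of potentially good ordinary reduction at Eisenstein primes}, preprint, 2024.
\bibitem[KLZ]{KLZ} G.~Kings, D.~Loeffler and S.~L. Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. 5 (2017).
\bibitem[KP]{KP} D.~Kohen and A.~Pacetti, \emph{Anticyclotomic $p$-adic $L$-functions for elliptic curves at some additive reduction primes}, C. R. Math. 356 (2018).
\bibitem[LN]{LN} A.~Lei and P.~Neamti, \emph{Anticyclotomic Iwasawa theory at potentially ordinary primes}, arXiv:2611.03195.
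\bibitem[LPV]{LPV} M.~Longo, M.~R. Pati and S.~Vigni, \emph{Anticyclotomic Iwasawa main conjectures for modular forms}, arXiv:2603.22483.
\bibitem[Oh]{Oh} M.~Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. 463 (1995).
\bibitem[PlR]{PlR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem[PR]{PR} G.~Prasad and A.~Rapinchuk, \emph{On the congruence kernel for simple algebraic groups}, Proc. Steklov Inst. Math. 292 (2016); arXiv:1503.03713.
\bibitem[Ri]{Ri} K.~Ribet, \emph{On modular representations of $\Gal(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).
\bibitem[RT]{RT} K.~Ribet and S.~Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Natl. Acad. Sci. USA 94 (1997).
\bibitem[SU]{SU} C.~Skinner and E.~Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. 195 (2014).
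\bibitem[Sw]{Sw} N.~Sweeting, \emph{Kolyvagin's conjecture, bipartite Euler systems, and higher congruences of modular forms}, arXiv:2012.11771.
\bibitem[Va]{Va} V.~Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. 116 (2003).
\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compos. Math. 54 (1985).
\bibitem[Xu]{Xu} R.~Xu, \emph{Zeta elements for $p$-ordinary modular forms over imaginary quadratic fields and applications}, arXiv:2609.38558.
\bibitem[Zh]{Zh} W.~Zhang, \emph{Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. 2 (2014).
\end{thebibliography}
\end{document}
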